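\documentclass[leqno,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmstar}{Theorem}
\renewcommand{\thethmstar}{\Alph{thmstar}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\cont}{\mathrm{C}}
\newcommand{\Cstar}{\mathrm{C}^*}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\un}{\underline{n}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bm}{\mathbf{m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lspan}{span}

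\begin{document}

\begin{center}
{\LARGE\bf Group-theoretical quantum groups\\[4pt] and their coset decomposition}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Raum and Weber proved that a homogeneous orthogonal quantum group whose squared coordinates are central projections is the semi-direct product of a group dual with the symmetric group. We give a short and elementary proof. The squared coordinates cut the algebra of polynomial functions into $n!$ direct summands. Translations identify these summands with each other, and one of them is a group algebra. We then recover the classification of group-theoretical easy quantum groups from a single comparison of matrix coefficients.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Compact matrix quantum groups go back to Woronowicz \cite{Wor87}. Among them, Banica and Speicher \cite{BS09} singled out the easy quantum groups, whose intertwiners are described by partitions. The classification of orthogonal easy quantum groups was completed by Raum and Weber \cite{RW15,RW16}. All but countably many of their categories of partitions are \emph{group-theoretical}, which means that they force the squares of the coordinates $u_{ij}$ to be central projections. The purpose of this note is to give a simpler proof of the main theorem of \cite{RW15}, which describes the homogeneous quantum groups with this property, whether easy or not.

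\begin{thmstar}[See Theorem \ref{thm:structure}]
\label{thm:A}
If $(A,u)$ is a homogeneous orthogonal compact matrix quantum group of size $n$ in which every $u_{ij}^2$ is a central projection, then $A$ is a version of $\Cstar(\Gamma) \Join \cont(\rS_n)$ for a quotient $\Gamma$ of $\ZZ_2^{*n}$ by an $\rS_n$-invariant normal subgroup. The two are isomorphic when $A$ is in its maximal version.
\end{thmstar}

The original proof takes the diagonal subgroup $\Gamma$, which is defined in a quotient of $A$, and lifts it back to $A$. Its main step shows that the row sums $\sum_j u_{ij}$ satisfy every relation of $\Gamma$, by computing modulo the off-diagonal ideal and expanding the comultiplication of an arbitrary word. The lift and an embedding of $\cont(\rS_n)$ are then used to write down two mutually inverse homomorphisms.

We do not lift anything. A group of signed permutation matrices containing $\rS_n$ is the disjoint union of $n!$ translates of its diagonal subgroup, and the same picture is valid here. The diagonal subgroup is cut out by the central projection $z = u_{11}^2 \dotsm u_{nn}^2$, and the $n!$ translates of $z$ add up to $1$. So the algebra is a direct sum of $n!$ copies of a group algebra, and this decomposition already is the required isomorphism. There are no relations to verify and no inverse map to construct. The proof uses neither the Haar state nor representation theory.

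The second main result of \cite{RW15} identifies the easy quantum groups in Theorem \ref{thm:A}.

\begin{thmstar}[See Theorem \ref{thm:easy}]
\label{thm:B}
The easy quantum groups of size $n$ associated with group-theoretical categories of partitions are exactly the semi-direct products $\Cstar(\Gamma) \Join \cont(\rS_n)$ with $\Gamma$ a strongly symmetric reflection group on $n$ generators. A category $\cC$ gives rise to $\Gamma = \ZZ_2^{*n}/F_n(\cC)$.
\end{thmstar}

We read off both directions from the intertwiners of a semi-direct product. In particular, the set of words $F_n(\cC)$ appears as the kernel of a homomorphism, so we need not prove separately that it is a normal subgroup.

Let us explain the relation to earlier work. The two theorems and the use of the diagonal subgroup are due to Raum and Weber. The projection $z$ occurs inside their main computation, and our isomorphism is the map denoted by $(\pi \ot \psi) \circ \Delta$ at the end of their proof. What we add is the direct reason for its bijectivity. That a split projection of Hopf algebras leads to a product decomposition is a classical principle \cite{Mol77,Rad85}, and semi-direct products of compact quantum groups with finite groups are studied in \cite{Wan19}. We use no result from these articles. Maa{\ss}en \cite{Maa18} and Gromada \cite{Gro20}, who quote the structure theorem from \cite{RW15}, described the intertwiners of such semi-direct products diagrammatically. Lemma \ref{lem:intertwiners} is an elementary form of their description. The category of partitions in the proof of Theorem \ref{thm:B} is a variant of those in \cite{RW14,RW15}.

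\section{Preliminaries}
\label{sec:preliminaries}

Throughout, $n \geq 1$ is fixed and $\un = \{1, \dotsc, n\}$.

\subsection{Compact matrix quantum groups and their versions}

An \emph{orthogonal compact matrix quantum group} $(A,u)$ of size $n$ consists of a unital $\Cstar$-algebra $A$ and a unitary $u \in \mathrm{M}_n(A)$ whose entries are self-adjoint and generate $A$, such that $\Delta(u_{ij}) = \sum_k u_{ik} \ot u_{kj}$ defines a $*$-homomorphism $A \to A \ot A$. Isomorphisms are required to preserve the fundamental corepresentation $u$, so they automatically preserve $\Delta$.

The $*$-algebra generated by the $u_{ij}$ is denoted by $\Pol(A)$. It is mapped by $\Delta$ into its algebraic tensor square. Its enveloping $\Cstar$-algebra is the \emph{maximal version} of $A$, and $A$ is called a \emph{version} of any quantum group isomorphic to this maximal version.

\subsection{Homogeneous quantum groups and translations}
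\label{sec:homogeneous}

The coordinates of $\rS_n$ are the functions $p_{ij}(\sigma) = \delta_{i,\sigma(j)}$. We call $(A,u)$ \emph{homogeneous} if $u_{ij} \mapsto p_{ij}$ defines a $*$-homomorphism $\Pol(A) \to \cont(\rS_n)$. This is the form in which the hypothesis is used in \cite{RW15}, except that we do not ask for an extension to $A$.

Evaluation at $\sigma \in \rS_n$ then gives a character $\chi_\sigma$ of $\Pol(A)$. The \emph{translations} $R_\sigma = (\id \ot \chi_\sigma) \circ \Delta$ and $L_\sigma = (\chi_{\sigma^{-1}} \ot \id) \circ \Delta$ satisfy
\begin{equation}
\label{eq:translations}
R_\sigma(u_{ij}) = u_{i\sigma(j)}, \qquad L_\sigma(u_{ij}) = u_{\sigma(i)j} .
\end{equation}
Hence they are $*$-automorphisms of $\Pol(A)$, with inverses $R_{\sigma^{-1}}$ and $L_{\sigma^{-1}}$.

\subsection{Semi-direct product quantum groups}
\label{sec:semi-direct}

Let $a_1, \dotsc, a_n$ be the canonical generators of $\ZZ_2^{*n}$, and let $g_1, \dotsc, g_n$ be their images in a quotient $\Gamma$ with $\rS_n$-invariant kernel. Then $\rS_n$ acts on $\Gamma$ by $\sigma(g_i) = g_{\sigma(i)}$. The \emph{semi-direct product} $\Cstar(\Gamma) \Join \cont(\rS_n)$ is the algebra $\Cstar(\Gamma) \ot \cont(\rS_n)$ of functions $\rS_n \to \Cstar(\Gamma)$, equipped with the unitary matrix
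\begin{equation}
\label{eq:w}
w = (g_i p_{ij}), \qquad \text{that is,} \qquad w_{ij}(\sigma) = \delta_{i,\sigma(j)}\, g_i .
\end{equation}
Its comultiplication is $\Delta(f)(\sigma,\tau) = \Delta_\sigma(f(\sigma\tau))$, where $\Delta_\sigma(\gamma) = \gamma \ot \sigma^{-1}(\gamma)$ for $\gamma \in \Gamma$. Indeed, $\Delta(w_{ij})$ and $\sum_k w_{ik} \ot w_{kj}$ both take the value $\delta_{i,\sigma\tau(j)}\, g_i \ot g_{\sigma^{-1}(i)}$ at $(\sigma,\tau)$.

Since $w_{ij}^2 = p_{ij}$ and $\sum_j w_{ij} = g_i$, the polynomial functions are $\CC\Gamma \ot \cont(\rS_n)$. This is a direct sum of $n!$ copies of $\CC\Gamma$, so its enveloping $\Cstar$-algebra is $\Cstar(\Gamma) \ot \cont(\rS_n)$. Thus the semi-direct product is in its maximal version.

\subsection{Easy quantum groups}
\label{sec:easy}

The following material is needed only in Section \ref{sec:easy-subgroups}. Let $\cP(k,l)$ be the set of partitions of $k$ upper points $1, \dotsc, k$ and $l$ lower points $1', \dotsc, l'$. A pair $(\bi,\bj) \in \un^k \times \un^l$ labels these points, and $\ker(\bi,\bj)$ is the partition into points with equal labels. The labelling is \emph{compatible} with $p \in \cP(k,l)$ if it is constant on each block of $p$. The matrix $T_p \colon (\CC^n)^{\ot k} \to (\CC^n)^{\ot l}$ has $(\bj,\bi)$-entry $1$ if $(\bi,\bj)$ is compatible with $p$, and $0$ otherwise.

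A \emph{category of partitions} $\cC$ contains the pair partition and the identity partition, and is closed under tensor product (horizontal concatenation), composition (vertical concatenation), involution (exchanging the rows) and rotation (moving an outermost point to the other row). It is \emph{group-theoretical} if it contains the pair positioner partition
\[
\kappa = \bigl\{ \{1,2,2',3'\}, \{3,1'\} \bigr\} \in \cP(3,3) .
\]
Write $\Hom(u^{\ot k}, u^{\ot l})$ for the space of scalar matrices $T$ with $Tu^{\ot k} = u^{\ot l}T$. The \emph{easy quantum group} associated with $\cC$ is the orthogonal compact matrix quantum group $(A,u)$, in its maximal version, such that
\begin{equation}
\label{eq:easy}
\Hom(u^{\ot k}, u^{\ot l}) = \lspan \{T_p \mid p \in \cC(k,l)\} \qquad \text{for all } k,l .
\end{equation}
By Tannaka--Krein duality \cite{Wor88,BS09}, it exists and is the universal $\Cstar$-algebra generated by the self-adjoint entries of a unitary $u$ subject to $T_pu^{\ot k} = u^{\ot l}T_p$ for $p \in \cC(k,l)$. Permutation matrices satisfy these relations, so easy quantum groups are homogeneous.

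\section{The structure of homogeneous group-theoretical quantum groups}
\label{sec:structure}

We now prove \cite[Theorem 3.1]{RW15}. The only input is formula \eqref{eq:translations}.

\begin{theorem}
\label{thm:structure}
Let $(A,u)$ be a homogeneous orthogonal compact matrix quantum group in which every $u_{ij}^2$ is a central projection. There are a quotient $\Gamma$ of $\ZZ_2^{*n}$ with $\rS_n$-invariant kernel and a $*$-isomorphism
\[
\Phi \colon \Pol(A) \to \CC\Gamma \ot \cont(\rS_n), \qquad \Phi(u_{ij}) = g_i p_{ij} .
\]
Consequently, $A$ is a version of $\Cstar(\Gamma) \Join \cont(\rS_n)$, and is isomorphic to it if $A$ is in its maximal version.
\end{theorem}

\begin{proof}
Write $\cO = \Pol(A)$.

\medskip
\noindent\textbf{The cosets:}
As $u$ is unitary, the projections $u_{ij}^2$ in any row or column add up to $1$, and are therefore mutually orthogonal. Expanding $\prod_j \sum_i u_{ij}^2 = 1$ and dropping the terms that use a row twice, we get
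\[
\sum_{\sigma \in \rS_n} z_\sigma = 1, \qquad \text{where } z_\sigma = \prod_j u_{\sigma(j)j}^2 .
\]
The $z_\sigma$ are central projections, so $\cO = \bigoplus_\sigma \cO z_\sigma$. Put $z = z_{\id}$. By \eqref{eq:translations} we have $R_\sigma(z_\sigma) = z$. Hence $z \neq 0$, and $R_\sigma$ maps $\cO z_\sigma$ isomorphically onto $\cO z$. The direct sum of these maps is a $*$-isomorphism from $\cO$ onto the algebra of functions $\rS_n \to \cO z$, namely
\[
\Phi \colon \cO \to \cO z \ot \cont(\rS_n), \qquad \Phi(x)(\sigma) = R_\sigma(x z_\sigma) = R_\sigma(x) z .
\]
Put $g_i = u_{ii}z$. For $i \neq j$ we have $u_{ij}z = 0$, because $u_{ij} = u_{ij}^3$ and $u_{ij}^2 u_{jj}^2 = 0$. Therefore
\[
\Phi(u_{ij})(\sigma) = u_{i\sigma(j)} z = \delta_{i,\sigma(j)}\, g_i ,
\qquad \text{that is,} \qquad \Phi(u_{ij}) = g_i p_{ij} .
\]

\noindent\textbf{The identity coset:}
The $g_i$ are self-adjoint, satisfy $g_i^2 = z$ and generate $\cO z$. So the group $\Gamma$ that they generate inside the unitary group of $\cO z$ is a quotient of $\ZZ_2^{*n}$ and spans $\cO z$. The automorphism $L_\sigma R_\sigma$ fixes $z$ and sends $g_i$ to $g_{\sigma(i)}$, which shows that the kernel of $\ZZ_2^{*n} \to \Gamma$ is $\rS_n$-invariant.

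It remains to see that $\Gamma$ is linearly independent. The homomorphism $D(x) = \Delta(x)(z \ot z)$ sends $u_{ii}$ to $g_i \ot g_i$, hence $z$ to $z \ot z$, and hence every $\gamma \in \Gamma$ to $\gamma \ot \gamma$. Now the usual argument for group-like elements applies \cite{Swe69}. A shortest linear dependence in $\Gamma$ would read $\gamma = \sum_r c_r \gamma_r$ with linearly independent $\gamma_r \neq \gamma$ and all $c_r \neq 0$. Applying $D$ gives
\[
\sum_{r,s} c_r c_s\, \gamma_r \ot \gamma_s = \sum_r c_r\, \gamma_r \ot \gamma_r .
\]
So there is only one term and its coefficient is $1$, contradicting $\gamma_r \neq \gamma$. Thus $\cO z = \CC\Gamma$. The last assertion of the theorem follows by passing to enveloping $\Cstar$-algebras.
\end{proof}

\begin{remark}
The group $\Gamma$ is the diagonal subgroup of $(A,u)$, since the off-diagonal entries of $u$ generate the ideal $\cO(1-z)$. Moreover $\Phi(\sum_j u_{ij}) = g_i$. So the lifting property of the row sums, which is the main step in \cite{RW15}, comes out as a consequence.
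\end{remark}

\section{Group-theoretical easy quantum groups}
\label{sec:easy-subgroups}

For $\bi \in \un^k$ we abbreviate $a_\bi = a_{i_1} \dotsm a_{i_k}$ and $g_\bi = g_{i_1} \dotsm g_{i_k}$. Every element of $\ZZ_2^{*n}$ is of the form $a_\bi$. Maps $\phi \colon \un \to \un$ act on multi-indices entrywise.

\subsection{Intertwiners of a semi-direct product}

\begin{lemma}
\label{lem:intertwiners}
Let $w$ be the fundamental corepresentation of $\Cstar(\Gamma) \Join \cont(\rS_n)$. A scalar matrix $T$ belongs to $\Hom(w^{\ot k}, w^{\ot l})$ if and only if
\begin{itemize}
\item[\rm(a)] $T_{\sigma\bj,\sigma\bi} = T_{\bj,\bi}$ for all $\bi$, $\bj$ and all $\sigma \in \rS_n$, and
\item[\rm(b)] $g_\bi = g_\bj$ whenever $T_{\bj,\bi} \neq 0$.
\end{itemize}
\end{lemma}

\begin{proof}
Evaluate $Tw^{\ot k} = w^{\ot l}T$ at $\sigma$. By \eqref{eq:w}, the $(\sigma\bj,\bi)$-entry of this equation is
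\[
T_{\sigma\bj,\sigma\bi}\, g_{\sigma\bi} = T_{\bj,\bi}\, g_{\sigma\bj} .
\]
Distinct elements of $\Gamma$ are linearly independent, and $g_{\sigma\bi} = g_{\sigma\bj}$ is equivalent to $g_\bi = g_\bj$. So these equations amount to (a) and (b).
\end{proof}

\subsection{Classification}

Following \cite{RW15}, a quotient $\Gamma$ of $\ZZ_2^{*n}$ is a \emph{strongly symmetric reflection group} if its kernel is invariant under $a_i \mapsto a_{\phi(i)}$ for every map $\phi \colon \un \to \un$. Equivalently, $g_\bi = g_\bj$ implies $g_{\phi\bi} = g_{\phi\bj}$. For a category of partitions $\cC$, put
\[
F_n(\cC) = \{ a_\bi \mid k \geq 0,\ \bi \in \un^k \text{ is compatible with some } p \in \cC(k,0) \} .
\]
The next statement is \cite[Theorem 4.5]{RW15}.

\begin{theorem}
\label{thm:easy}
Let $(A,u)$ be the easy quantum group of a category $\cC$ containing $\kappa$. Then $\Gamma = \ZZ_2^{*n}/F_n(\cC)$ is a strongly symmetric reflection group, and $u_{ij} \mapsto g_ip_{ij}$ defines an isomorphism $A \cong \Cstar(\Gamma) \Join \cont(\rS_n)$. Conversely, every strongly symmetric reflection group on $n$ generators is obtained from such a category.
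\end{theorem}

\begin{proof}
\textbf{The squares are central projections:}
The entry of $T_\kappa u^{\ot 3} = u^{\ot 3}T_\kappa$ in row $(r,i,i)$ and column $(j,j',s)$ reads
\[
u_{ij}u_{ij'}u_{rs} = \delta_{jj'}\, u_{rs}u_{ij}^2 .
\]
For $j = j'$ this says that $u_{ij}^2$ is central. For $j \neq j'$ and $(r,s) = (i,j')$ it gives $u_{ij}u_{ij'}^2 = 0$, whence $u_{ij}^2 = u_{ij}^2 \sum_{j'} u_{ij'}^2 = u_{ij}^4$. Theorem \ref{thm:structure} therefore identifies $(A,u)$ with a semi-direct product $\Cstar(\Gamma) \Join \cont(\rS_n)$.

\medskip
\noindent\textbf{The relations of $\Gamma$:}
We use Lemma \ref{lem:intertwiners} with $l = 0$. If $\bi$ is compatible with $p \in \cC(k,0)$, then condition (b) for $T_p$ gives $g_\bi = e$. Conversely, if $g_\bi = e$, then the indicator function of the orbit $\rS_n\bi$ satisfies (a) and (b). By \eqref{eq:easy} it is a linear combination of the $T_p$ with $p \in \cC(k,0)$, so one of these is non-zero at $\bi$. Hence $F_n(\cC)$ is the kernel of $\ZZ_2^{*n} \to \Gamma$. If $\bi$ is compatible with $p$, then so is $\phi\bi$ for every map $\phi$. Thus $\Gamma$ is strongly symmetric.

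\medskip
\noindent\textbf{The converse:}
Given a strongly symmetric reflection group $\Gamma$ on $n$ generators, put
\[
\cC(k,l) = \{ p \in \cP(k,l) \mid g_\bi = g_\bj \text{ for all } (\bi,\bj) \text{ compatible with } p \} .
\]
Closure under tensor products and involution is immediate. As $g_i^2 = e$, the collection $\cC$ is closed under rotation and contains the identity partition, the pair partition and $\kappa$. A compatible labelling $(\bi,\bm)$ of a composition of two elements of $\cC$ extends to a compatible labelling $\bj$ of the middle row, if we give the label $1$ to all removed components. Then $g_\bi = g_\bj = g_\bm$. So $\cC$ is a group-theoretical category of partitions.

We check \eqref{eq:easy} for $\Cstar(\Gamma) \Join \cont(\rS_n)$. By Lemma \ref{lem:intertwiners}, $T_p$ is an intertwiner for each $p \in \cC$. Let $T \neq 0$ be any intertwiner. Choose a non-zero entry $T_{\bj,\bi}$ such that $(\bi,\bj)$ has as many distinct labels as possible, and let $p = \ker(\bi,\bj)$. We have $g_\bi = g_\bj$ by (b), and every labelling compatible with $p$ is of the form $(\phi\bi,\phi\bj)$. So $p \in \cC$ by strong symmetry. By (a), subtracting $T_{\bj,\bi}T_p$ from $T$ removes all entries in the orbit of $(\bi,\bj)$, and otherwise changes only entries with fewer distinct labels. After finitely many repetitions we arrive at $0$. Hence $T$ lies in the span of the $T_p$ with $p \in \cC$, and $\Cstar(\Gamma) \Join \cont(\rS_n)$ is the easy quantum group of $\cC$. By the previous step, $\Gamma = \ZZ_2^{*n}/F_n(\cC)$.
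\end{proof}

\end{document}
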